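\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cg}{\check{g}}
\newcommand{\ck}{\check{k}}
\newcommand{\cp}{\check{p}}
\newcommand{\cu}{\check{u}}

\begin{document}
\title[An elementary proof of conical gluing]{An elementary proof of conical gluing for the Einstein constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlotto and Schoen that asymptotically flat vacuum data can be glued to trivial data across the region between two cones. The proof covers all dimensions $n\geq3$, all apertures, and both finite and infinite regularity. We take the \textsl{cofactor matrix} of the metric as the unknown. The constraints then become semilinear, and they can be solved by a contraction in weighted sup norms using only locally integrable kernels.
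\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The initial data of General Relativity cannot be chosen freely. The metric $g$ and the second fundamental form $k$ of a space-like slice $M^n$ of a vacuum spacetime are bound by the constraint equations
\begin{equation}\label{eq:constraints}
\begin{cases}
R_{g}+(Tr_{g}k)^{2}-|k|^{2}_{g}=0\\
Div_{g}\left(k-(Tr_{g}k)g\right)=0.
\end{cases}
\end{equation}
Although underdetermined, this system is rigid in some respects: by the \textsl{Positive Mass Theorem}, a scalar flat metric on $\R^n$ that is Euclidean outside a compact set is flat. Carlotto and Schoen \cite{CS16} discovered that this fails completely when the compact set is replaced by a cone. Any asymptotically flat solution can be kept unchanged in one cone and made trivial outside a slightly wider one, provided the vertex is far enough out.

Their proof is variational. It rests on coercivity inequalities in doubly weighted Sobolev spaces and on Schauder estimates for a system of mixed order, and the method was developed further in \cite{CD16, LL23}. Aretakis, Czimek and Rodnianski \cite{ACR21} found another route, through characteristic gluing. The simplest proof we know of is due to Mao and Tao \cite[Theorem 2]{MT22}, who treat acute cones (see also \cite{SW26}, and \cite{MOT23, IMOT25} for extensions of the method). They invert the linearization at the trivial data by explicit kernels supported in cones. Their unknowns $(h,\pi)$ are linear in $(g-\delta,k)$, so the nonlinear terms include $h\,\partial^2h$ and $h\,\partial\pi$, and the inverse has to recover every derivative that the equations take. This calls for estimates of singular integral type, which they establish in weighted Sobolev spaces by dyadic decomposition, along with product estimates in those spaces. Near the vertex they use a second inverse, of Bogovskii type, taken from \cite{MOT23}. This raises the following question.

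\begin{problem}
Can the gluing be carried out without any elliptic or singular integral estimate?
\end{problem}

We show that it can. If the unknown is the cofactor matrix $(\det g)g^{ij}$, then the second derivatives enter the scalar curvature equation with \textsl{constant} coefficients, exactly and not only to first order. The nonlinear terms lose one derivative fewer, and everything follows from the local integrability of $|x|^{1-n}$. Two comments are in order.

First, on what is saved. The proof uses calculus, the contraction principle and the Arzel\`a--Ascoli theorem. No Sobolev or H\"older space appears in it, and the derivative we have spared also gives the smooth case in a few lines. Moreover, no second inverse is needed at the vertex. We glue on the difference of two convex cones, and a function supported there vanishes at the tip of the smaller cone to its full order of differentiability. Hence a homogeneous partition of unity can be used all the way to the tip.

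Second, on what is borrowed. The general scheme (flat linearization, kernels obtained by averaging over rays, angular partition of unity, contraction) is that of Mao and Tao. So are the kernel and the three-term formula of Subsection \ref{subs:inverse}; see \cite{MT22, MOT23}, which build on Oh--Tataru \cite{OT19} and Reshetnyak \cite{Res70}. The cofactor variable is classical in physics: it underlies the Landau--Lifshitz pseudotensor \cite{LL75} and the Hamiltonian formalism of Schwinger \cite{Sch63} and Faddeev \cite{Fad82}. What appears to be new is its use to remove the sharp estimates from the gluing problem, together with the treatment of the vertex.

The theorem is stated in Section \ref{sec:gluthm}. In Section \ref{sec:prelim} we fix the gluing region and derive the semilinear system. The linear problem is solved in Section \ref{sec:lin} and the nonlinear one in Section \ref{sec:nonlin}.

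\section{The gluing theorem}\label{sec:gluthm}

\subsection{Initial data}\label{subs:ids}

We write $w=O^m(|x|^{-q})$ if $w$ is of class $\CC^m$ and $|\partial^\beta w|\leq C|x|^{-q-|\beta|}$ for $|\beta|\leq m$. Let $n\geq3$, $l\geq2$ and $0<\cp\leq n-2$. We consider a solution $(M^n,\cg,\ck)$ of \eqref{eq:constraints}, of class $\CC^l\times\CC^{l-1}$, with an end that is identified by coordinates $\{x\}$ with the complement of a closed ball in $\R^n$, and on which
\begin{equation}\label{eq:decay}
\cg_{ij}=\delta_{ij}+O^{l}(|x|^{-\cp}),\qquad \ck_{ij}=O^{l-1}(|x|^{-\cp-1}).
\end{equation}
The rest of $M$ is called the \textsl{core} and will not be modified.

\subsection{Cones}\label{subs:cones}

For a point $a$ of the end, let $\theta(x)$ be the angle between $x-a$ and $-a$, and let $C_{\vartheta}(a)$ be the union of the core and the set $\{\theta<\vartheta\}$. Given $0<\theta_1<\theta_2<\pi$ and $\rho>0$, the inner and outer regions are
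\[
\Omega_I(a)=C_{\theta_1}(a)\setminus B_\rho(a),\qquad
\Omega_O(a)=M\setminus\left(C_{\theta_2}(a)\cup B_\rho(a)\right).
\]
Both grow when we decrease $\rho$ or shrink the interval $[\theta_1,\theta_2]$. The regions of \cite{CS16} are obtained by taking $\rho=1/2$ and rounding the corners on $\partial B_{1/2}(a)$. They are therefore contained in ours for a smaller radius and a smaller interval, and the rounding can be ignored.

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:main}
Let $(M,\cg,\ck)$ be as in Subsection \ref{subs:ids}, and fix $0<\theta_1<\theta_2<\pi$, $\rho>0$ and $0<p<\cp$. There is $a_\infty$ such that, whenever $|a|\geq a_\infty$, the system \eqref{eq:constraints} has a solution $(\hat g,\hat k)$ on $M$, of class $\CC^l\times\CC^{l-1}$, with
\begin{equation}\label{eq:newdecay}
\hat g_{ij}=\delta_{ij}+O^{l}(|x|^{-p}),\qquad \hat k_{ij}=O^{l-1}(|x|^{-p-1})
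\end{equation}
and
\[
(\hat g,\hat k)=\begin{cases}(\cg,\ck)&\text{in }\Omega_I(a)\\ (\delta,0)&\text{in }\Omega_O(a).\end{cases}
\]
If $(\cg,\ck)$ is smooth, then so is $(\hat g,\hat k)$. If \eqref{eq:decay} holds for every $l$, then so does \eqref{eq:newdecay}.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.3]{CS16}, in both its finite and its infinite regularity version. There one assumes $l\geq4$, $p>\frac{n-2}{2}$ and the stronger H\"older form $O^{l,\alpha}\times O^{l-1,\alpha}$ of \eqref{eq:decay}. The conclusion there is $\hat g-\delta=O^{l-2,\alpha}(|x|^{-p})$ and $\hat k=O^{l-2,\alpha}(|x|^{-p-1})$, which follows from \eqref{eq:newdecay} by the mean value theorem.
\end{remark}

\section{Some preliminaries}\label{sec:prelim}

Repeated indices are summed. The letters $C$ and $\kappa$ denote positive constants which, except in Subsection \ref{subs:smooth}, do not depend on $a$.

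\subsection{The gluing region}\label{subs:region}

After shrinking $[\theta_1,\theta_2]$ we may assume that it does not contain $\pi/2$. By a rigid motion we pass to coordinates $y=(y',y_n)$ centered at $a$, with the $y_n$-axis pointing along $-a$ if $\theta_2<\pi/2$ and along $a$ if $\theta_1>\pi/2$. Put $r=1+|y|$. Fix slopes $0<\mu<\lambda$ strictly between $|\cot\theta_1|$ and $|\cot\theta_2|$, and for $d>0$ let
\[
W=\{\mu|y'|-d\leq y_n\leq\lambda|y'|\}.
\]
The complement of $W$ consists of the two open sets
\[
D_+=\{y_n>\lambda|y'|\},\qquad D_-=\{y_n<\mu|y'|-d\}.
\]
One of the cones $\{\theta\leq\theta_1\}$, $\{\theta\geq\theta_2\}$ lies in $D_+$. On the other one $\mu|y'|-y_n\geq\kappa|y|$, so its part outside $B_\rho(a)$ lies in $D_-$ once we fix $d<\kappa\rho$. Thus $W$ separates $\Omega_I(a)$ from $\Omega_O(a)$, and in the coordinates $\{y\}$ it does not depend on $a$.

At a point of $W$ either $|y|<\rho$, and then $|x|\geq|a|-\rho$, or $\theta\geq\theta_1$, and then
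\[
|x|^2=|a|^2+|y|^2-2|a||y|\cos\theta\geq(|a|+|y|)^2\sin^2(\theta_1/2).
\]
Hence, for $|a|$ large, $W$ lies in the end and
\begin{equation}\label{eq:far}
|x|\geq\kappa(|a|+r)\quad\text{on }W.
\end{equation}

We also fix a smooth function $\chi$ with $|\partial^\beta\chi|\leq C_\beta r^{-|\beta|}$, equal to $1$ on the set $D_\pm$ on the side of $\Omega_I(a)$ and to $0$ on the other one. Explicitly, let $\xi_1,\xi_2$ be smooth functions on $\R$, where $\xi_1$ rises from $0$ to $1$ on $[-d/2,0]$, $\xi_2$ falls from $1$ to $0$ on $[1/\lambda,1/\mu]$, and both are locally constant elsewhere. Then $\chi$ is either $\xi_1(y_n)\,\xi_2\big(|y'|/(y_n+d)\big)$ or one minus this function.

\subsection{The constraints as a semilinear system}

On the end we replace $(g,k)$ by the pair of symmetric matrices $u=(h,\pi)$ defined by
\[
\delta^{ij}+h^{ij}=(\det g)\,g^{ij},\qquad \pi^{ij}=k^{ij}-(Tr_gk)g^{ij}.
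\]
This is a smooth pointwise change of unknowns which sends $(\delta,0)$ to $0$. Wherever $\delta+h$ is positive definite it has the smooth inverse
\begin{equation}\label{eq:back}
g=\det(\delta+h)^{\frac1{n-1}}(\delta+h)^{-1},\qquad k^{ij}=\pi^{ij}-\tfrac1{n-1}(Tr_g\pi)g^{ij}.
\end{equation}

\begin{lem}\label{lem:semilinear}
The system \eqref{eq:constraints} is equivalent to $Pu=Q(u)$, where
\[
Pu=(\partial_i\partial_jh^{ij},\,\partial_i\pi^{ij}),\qquad
Q(u)=A(h)\big[(\partial h,\pi),(\partial h,\pi)\big]
\]
and $A(h)$ is an $\R^{1+n}$-valued bilinear form depending smoothly on $h\in\{\delta+h>0\}$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to a quadratic form in $\partial g$ whose coefficients are smooth functions of $g$. The coordinate expression of the scalar curvature gives
\[
R_g\equiv(g^{ib}g^{jc}-g^{ij}g^{bc})\,\partial_i\partial_jg_{bc}.
\]
The rules for differentiating a determinant and an inverse give
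\begin{equation}\label{eq:divh}
\partial_jh^{ij}=(\det g)(g^{ij}g^{bc}-g^{ib}g^{jc})\,\partial_jg_{bc}.
\end{equation}
Applying $\partial_i$, we find $\partial_i\partial_jh^{ij}\equiv-(\det g)R_g$. In terms of $\pi$ the constraints read
\[
R_g=|\pi|_g^2-\tfrac1{n-1}(Tr_g\pi)^2,\qquad
\partial_i\pi^{ij}=-\Gamma^i_{ib}\pi^{bj}-\Gamma^j_{ib}\pi^{ib}.
\]
The claim follows because, by \eqref{eq:back}, $\partial g$ and the Christoffel symbols $\Gamma$ are linear in $\partial h$ with coefficients smooth in $h$.
\end{proof}

\subsection{Weighted functional spaces}

For $1\leq\tau\leq\infty$ let $W_\tau=W\cap\{y_n\leq\tau\}$. This set is star-shaped about $y=0$, and it lies in the ball $\{|y|\leq C\tau\}$. For a function $w$ and a pair $u=(h,\pi)$ defined near $W$ we set
\[
\|w\|_{m,q}=\max_{|\beta|\leq m}\,\sup_{W_\tau}\,r^{q+|\beta|}|\partial^\beta w|,\qquad
\|u\|_m=\|h\|_{m+1,p}+\|\pi\|_{m,p+1}.
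\]
We take $\tau=\infty$ unless otherwise stated; finite values are needed only for the smooth case. Finally, $\CC^m_W$ denotes the set of $\CC^m$ functions on $\R^n$, possibly vector-valued, that vanish outside $W$.

\section{Solving the linear problem}\label{sec:lin}

In this section we construct a right inverse of $P$ that preserves support in $W$. All the estimates hold for every integer $m\geq0$ and every $\tau\in[1,\infty]$.

\subsection{Rays in the gluing region}

We split $W$ into finitely many pieces, from each of which a fixed open cone of directions leads to infinity within $W$.

\begin{lem}\label{lem:rays}
There are finitely many functions $\psi_\nu,\phi_\nu\in\CC^\infty(\R^n\setminus\{0\})$, homogeneous of degree $0$, such that $\sum_\nu\psi_\nu=1$, $\int_{\mathbb S^{n-1}}\phi_\nu=1$, $\phi_\nu(v)=0$ for $v_n<0$, and
\[
y\in W,\quad\psi_\nu(y)\phi_\nu(v)\neq0\quad\Longrightarrow\quad y+v\in W.
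\]
\end{lem}

\begin{proof}
Adding a vector of $\Lambda=\{v_n>\mu|v'|\}$ preserves the inequality $\mu|y'|-d\leq y_n$. The other inequality defining $W$ is $F\geq0$, where $F(y)=\lambda|y'|-y_n$ is convex and subadditive. We claim that for each unit vector $e$ there are open cones $U\ni e$ and $\emptyset\neq V\subset\Lambda$ such that $F(y+v)\geq0$ whenever $y\in U\cap W$ and $v\in V$.

If $e'\neq0$, the vector $v_0=(e'/|e'|,\frac{\lambda+\mu}2)\in\Lambda$ satisfies $\nabla F(e)\cdot v_0=\frac{\lambda-\mu}2>0$. So $\nabla F(y)\cdot v>0$ for $y$ and $v$ in conical neighbourhoods $U$ of $e$ and $V\subset\Lambda$ of $v_0$, and convexity gives $F(y+v)\geq F(y)\geq0$.

If $e'=0$, take $U=D_+\cup(-D_+)$ and $V=\Lambda\cap\{F>0\}$. A point $y\in U\cap W$ lies in $-D_+$, so $F(-y)<0$ and $F(y+v)\geq F(v)-F(-y)>0$.

Finitely many of the cones $U$ cover $\mathbb S^{n-1}$. Let $\{\psi_\nu\}$ be a subordinate partition of unity on the sphere, let $\phi_\nu$ be a function of integral one supported in the corresponding $V\cap\mathbb S^{n-1}$, and extend both homogeneously.
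\end{proof}

The functions $\psi_\nu$ are singular at the origin, but this does no harm.

\begin{lem}\label{lem:mult}
If $w\in\CC^m_W$, then $\psi_\nu w\in\CC^m_W$ and $\|\psi_\nu w\|_{m,q}\leq C\|w\|_{m,q}$.
\end{lem}

\begin{proof}
Since $|\partial^\beta\psi_\nu|\leq C|y|^{-|\beta|}$, the Leibniz rule settles the region $|y|\geq1$. Next, $w$ vanishes on $D_+$, whose closure contains the origin, so its derivatives of order at most $m$ vanish there. Taylor's formula on the segment $[0,y]$ gives
\[
|\partial^\beta w(y)|\leq C|y|^{m-|\beta|}\sup_{[0,y]}|\partial^mw|,\qquad|\beta|\leq m,
\]
and by the Leibniz rule the same bound holds for $\partial^\beta(\psi_\nu w)(y)$. The right-hand side is $o(|y|^{m-|\beta|})$ as $y\to0$, so $\psi_\nu w$, extended by $0$, is $\CC^m$ across the origin. The estimate follows because $[0,y]\subset W_\tau$ when $y\in W_\tau$.
\end{proof}

\subsection{The basic estimate}

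The following is the only integral estimate in the proof.

\begin{lem}\label{lem:basic}
Let $s\in\{1,2\}$ and $0<q<n$. Let $L\in\CC^\infty(\R^n\setminus\{0\})$ be homogeneous of degree $s-n$, with $L(v)=0$ for $v_n<0$. If $w\in\CC^m_W$, then $L*w\in\CC^m(\R^n)$ and, for $0<\varepsilon\leq1/2$,
\[
\|L*w\|_{m,q-s}\leq C\varepsilon\|w\|_{m,q}+C_\varepsilon\|w\|_{0,q},
\]
where $C$ does not depend on $\varepsilon$.
\end{lem}

\begin{proof}
Only points $z\in W$ with $z_n\leq y_n$ contribute to $\int L(y-z)w(z)\,dz$, and they satisfy $|z|\leq Cr(y)$. As $L$ is locally integrable, $L*w$ is well defined and of class $\CC^m$.

Fix $y\in W_\tau$ and $|\beta|\leq m$, and put $r_0=r(y)$. Let $\zeta\in\CC^\infty_c(B_1)$ equal $1$ on $B_{1/2}$, and split $L=L_1+L_2$ with $L_1(v)=\zeta\big(v/(\varepsilon r_0)\big)L(v)$. By homogeneity,
\[
\int|L_1|\leq C(\varepsilon r_0)^s,\qquad|\partial^\beta L_2|\leq C(\varepsilon r_0)^{s-n-|\beta|}.
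\]
Moreover $r\geq r_0/2$ on $B_{\varepsilon r_0}(y)$, and $\int_{|z|\leq Cr_0}r^{-q}\,dz\leq Cr_0^{n-q}$ because $q<n$. Therefore
\begin{align*}
|\partial^\beta(L*w)(y)|&\leq|(L_1*\partial^\beta w)(y)|+|(\partial^\beta L_2*w)(y)|\\
&\leq C\left(\varepsilon^s\|w\|_{m,q}+\varepsilon^{s-n-|\beta|}\|w\|_{0,q}\right)r_0^{s-q-|\beta|}.\qedhere
\end{align*}
\end{proof}

\subsection{The solution operator}\label{subs:inverse}

For a scalar function $w\in\CC^m_W$ define
\[
T^{ij}w=\sum_\nu K^{ij}_\nu*(\psi_\nu w),\qquad K_\nu^{ij}(v)=\phi_\nu(v)\frac{v^iv^j}{|v|^n}.
\]
For $f=(f^0,f^1,\dots,f^n)\in\CC^m_W$ let $Sf$ be the pair of symmetric matrices
\[
Sf=\left(T^{ij}f^0,\ \ \partial_b\big(T^{ib}f^j+T^{jb}f^i-T^{ij}f^b\big)\right).
\]

\begin{proposition}\label{pro:linear}
Let $0<p<n-2$ and $f\in\CC^m_W$. Then $Sf\in\CC^{m+1}_W\times\CC^m_W$ and $PSf=f$ in the sense of distributions. Moreover, for $0<\varepsilon\leq1/2$,
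\begin{equation}\label{eq:S}
\|Sf\|_m\leq C\varepsilon\|f\|_{m,p+2}+C_\varepsilon\|f\|_{0,p+2},
\end{equation}
where $C$ does not depend on $\varepsilon$. In particular $\|Sf\|_m\leq C\|f\|_{m,p+2}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rays}, $T^{ij}w$ vanishes outside $W$. The kernel $K_\nu$ is homogeneous of degree $2-n$, so its first derivatives in the sense of distributions are the pointwise ones, which are homogeneous of degree $1-n$. Lemmas \ref{lem:mult} and \ref{lem:basic}, applied with $q=p+2$ to $K_\nu$ and to $\partial K_\nu$, give $T^{ij}w\in\CC^{m+1}_W$ and \eqref{eq:S}.

For a test function $\eta$, polar coordinates give
\[
\int K^{ij}_\nu\,\partial_i\partial_j\eta
=\int_{\mathbb S^{n-1}}\phi_\nu(v)\int_0^\infty t\,\frac{d^2}{dt^2}\eta(tv)\,dt\,dv=\eta(0).
\]
Hence $\partial_i\partial_jT^{ij}w=\sum_\nu\psi_\nu w=w$. This gives the first component of $PSf=f$. It also gives the second, since $T^{jb}f^i-T^{ij}f^b$ is antisymmetric in $(i,b)$ and is thus annihilated by $\partial_i\partial_b$.
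\end{proof}

\section{The Picard scheme}\label{sec:nonlin}

We now prove Theorem \ref{thm:main}. From here on $m=l-1\geq1$.

\subsection{Existence}

We start with the bound for the nonlinear term.

\begin{lem}\label{lem:quadratic}
If $\|u\|_m$ and $\|\tilde u\|_m$ are small enough, then
\[
\|Q(u)-Q(\tilde u)\|_{m,p+2}\leq\|Q(u)-Q(\tilde u)\|_{m,2p+2}\leq C\left(\|u\|_m+\|\tilde u\|_m\right)\|u-\tilde u\|_m.
\]
\end{lem}

\begin{proof}
We may assume $|h|,|\tilde h|\leq1/2$ on $W$. The chain rule then gives $\|A(h)\|_{m,0}\leq C$ and $\|A(h)-A(\tilde h)\|_{m,0}\leq C\|u-\tilde u\|_m$, while $\|(\partial h,\pi)\|_{m,p+1}\leq C\|u\|_m$ by definition. Now change the three factors of $Q$ one at a time and use $\|w\tilde w\|_{m,q+\tilde q}\leq C\|w\|_{m,q}\|\tilde w\|_{m,\tilde q}$.
\end{proof}

Let $\cu=(\check h,\check\pi)$ correspond to $(\cg,\ck)$, and set $\sigma=|a|^{p-\cp}$, which tends to $0$ as $|a|\to\infty$. By \eqref{eq:decay} and \eqref{eq:far},
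\[
\|\cu\|_m+\|\chi\cu\|_m\leq C\sigma.
\]
Since $P\cu=Q(\cu)$, we have
\begin{equation}\label{eq:error}
P(\chi\cu)=\chi Q(\cu)+\left(2\,\partial_i\chi\,\partial_j\check h^{ij}+\check h^{ij}\partial_i\partial_j\chi,\ \ \check\pi^{ij}\partial_i\chi\right).
\end{equation}
The right-hand side involves only $\check h$, $\partial\check h$ and $\check\pi$. Hence $P(\chi\cu)$ is of class $\CC^m$ and $\|P(\chi\cu)\|_{m,p+2}\leq C\sigma$.

We look for a solution of the form $u=\chi\cu+Sf$, with $f$ in the complete metric space
\[
X=\left\{f\in\CC^m_W:\ \|f\|_{m,p+2}\leq\sqrt\sigma\right\}.
\]
By Proposition \ref{pro:linear}, $\|u\|_m\leq C\sqrt\sigma$, so that $|h|\leq1/2$ on $W$ for $|a|$ large. On each of the sets $D_\pm$ the pair $u$ is identically $\cu$ or identically $0$. Thus $\delta+h>0$ on the whole end, and the equation $Pu=Q(u)$ becomes
\[
f=\mathcal F(f),\qquad\text{where}\quad\mathcal F(f)=Q(\chi\cu+Sf)-P(\chi\cu).
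\]
The function $\mathcal F(f)$ is $\CC^m$ on the end. It vanishes outside $W$ because $\cu$ and $0$ solve the constraints, so it extends by zero to an element of $\CC^m_W$. For $f,\tilde f\in X$, Lemma \ref{lem:quadratic} and Proposition \ref{pro:linear} give
\[
\|\mathcal F(f)\|_{m,p+2}\leq C\sigma,\qquad
\|\mathcal F(f)-\mathcal F(\tilde f)\|_{m,p+2}\leq C\sqrt\sigma\,\|f-\tilde f\|_{m,p+2}.
\]
So there is $a_\infty$ such that $\mathcal F$ is a contraction of $X$ for $|a|\geq a_\infty$.

Let $f$ be its fixed point. Define $(\hat g,\hat k)$ on the end by applying \eqref{eq:back} to $u=\chi\cu+Sf$, and let it equal $(\cg,\ck)$ on the core. By Lemma \ref{lem:semilinear} it solves \eqref{eq:constraints}. It equals $(\cg,\ck)$ on the side of $W$ containing $\Omega_I(a)$, and $(\delta,0)$ on the side containing $\Omega_O(a)$. Finally, \eqref{eq:newdecay} holds because $\|u\|_m<\infty$ and $r/|x|\to1$ at infinity. This proves the theorem in finite regularity.

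\subsection{Higher regularity}\label{subs:smooth}

Suppose that $(\cg,\ck)$ is smooth, and keep $a$ and $f$ as above. The iterates $f_0=0$, $f_{i+1}=\mathcal F(f_i)$ are smooth and converge to $f$ in $X$. Put $u_i=(h_i,\pi_i)=\chi\cu+Sf_i$. Fix a finite $\tau$ and take all norms over the compact set $W_\tau$, so that $\|\cu\|_j<\infty$ for every $j$. We claim that
\begin{equation}\label{eq:bounded}
\sup_i\|f_i\|_{j,p+2}<\infty\qquad\text{for every }j\geq m.
\end{equation}
This is known for $j=m$. Assume it for $j-1$, and let constants depend on $a$, $j$ and $\tau$, but not on $i$. By Proposition \ref{pro:linear} the norms $\|u_i\|_{j-1}$ are bounded. Since $|h_i|\leq1/2$ on $W$, the norms $\|A(h_i)\|_{j,0}$ are bounded too. When $Q(u_i)$ is differentiated up to $j$ times, at most one of its two factors $(\partial h_i,\pi_i)$ receives $j$ derivatives. Hence $\|Q(u_i)\|_{j,p+2}\leq C\|u_i\|_j$, and \eqref{eq:S} gives
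\[
\|f_{i+1}\|_{j,p+2}\leq C+C\|Sf_i\|_j\leq C\varepsilon\|f_i\|_{j,p+2}+C_\varepsilon.
\]
Choosing $\varepsilon$ with $C\varepsilon\leq1/2$ proves \eqref{eq:bounded}.

The $f_i$ vanish outside $W$, so they are bounded in $\CC^j(\{y_n\leq\tau\})$ for all $j$ and $\tau$. By the Arzel\`a--Ascoli theorem $f$ is smooth on $\R^n$, and therefore $(\hat g,\hat k)$ is smooth. If \eqref{eq:decay} holds for every $l$, the same argument applies with $\tau=\infty$ and yields \eqref{eq:newdecay} for every $l$. The proof of Theorem \ref{thm:main} is complete.\qed

\subsection{Further properties of the solution}

We close with three facts that can be read off from the construction.

\begin{remark}
If $\ck=0$, then the last $n$ components of every iterate vanish, and $\hat k=0$. Thus scalar flat metrics are localized as scalar flat metrics.
\end{remark}

\begin{remark}
If $\cp<n-2$, no decay need be lost. Run the proof with $\cp/2\leq p<\cp$. Then $\|f\|_{m,\cp+2}<\infty$ by Lemma \ref{lem:quadratic} and \eqref{eq:error}, and Proposition \ref{pro:linear} gives \eqref{eq:newdecay} with $\cp$ in place of $p$. We make no claim at the harmonic rate $p=n-2$, which is not part of the theorem of \cite{CS16}; for that problem see \cite{ACR21, MT22, LL23}.
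\end{remark}

\begin{remark}
If $p>\frac{n-2}2$, the ADM energy-momentum of $(\hat g,\hat k)$ tends to that of $(\cg,\ck)$ as $|a|\to\infty$, as it does in \cite{CS16}. Indeed, by \eqref{eq:divh} its components are constant multiples of the fluxes at infinity of $\partial_jh^{ij}$ and $\pi^{ij}$. By the divergence theorem their change is bounded by $C\int_{|x|\geq\kappa|a|}|Q(u)-Q(\cu)|$. This tends to zero, because $Q(\cu)$ is integrable near infinity, $Q(u)$ equals $Q(\cu)$ or $0$ outside $W$, and $|Q(u)|\leq C\sigma r^{-2p-2}$ on $W$.
\end{remark}

\end{document}
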